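\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{defi}{Definition}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\proof}{\noindent{\bf Proof. }}
\newcommand{\qed}{\hfill$\Box$\medskip}
\newcommand{\R}{\mathbb R}

\title{Local chromatic number and the Zig-zag theorem\\ without Ky Fan's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Zig-zag theorem of Simonyi and Tardos \cite{ST} finds, in every proper
coloring of a topologically $t$-chromatic graph, a multicolored
$K_{\lceil t/2\rceil,\lfloor t/2\rfloor}$ whose colors alternate between the
two sides. Their lower bounds on the local and the circular chromatic number
both follow from it.

We prove the theorem by one application of the Borsuk-Ulam theorem to $t-1$
explicit functions, followed by a comparison of two colors. No covering
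theorem, subdivision, auxiliary complex or convex geometry is used. For Kneser
and Schrijver graphs the same argument also replaces Gale's lemma.
\end{abstract}

\section{Introduction}

A proper coloring of a graph may use many colors and still show only a few of
them around each vertex. Erd\H os, F\"uredi, Hajnal, Komj\'ath, R\"odl, and
Seress \cite{EFHKRS} introduced a parameter that measures this.

\begin{defi} {\rm (\cite{EFHKRS})}
The {\em local chromatic number} $\psi(G)$ is the least $r$ such that $G$ has a
proper coloring in which the neighbors of each vertex receive at most $r-1$
colors.
\end{defi}

In general a large chromatic number does not force $\psi(G)$ to be large.
Simonyi and Tardos \cite{ST} showed that it does when the chromatic number is
large for a topological reason. The basic examples are the following graphs.
For $n\ge 2k$, the vertices of the {\em Kneser graph} $KG(n,k)$ are the
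$k$-subsets of $[n]=\{1,\dots,n\}$, and disjoint sets are adjacent. The
{\em Schrijver graph} $SG(n,k)$ is the subgraph induced by the {\em stable}
sets, those with no two cyclically consecutive elements. By the theorems of
Lov\'asz \cite{Lov} and Schrijver \cite{Schr}, both graphs have chromatic
number $n-2k+2$.

The central result of \cite{ST} is the Zig-zag theorem, which Ky Fan
\cite{Fan82} had obtained earlier for Kneser graphs. It is deduced in
\cite{ST} from Ky Fan's theorem on covers of spheres \cite{Fan52}. Shorter
routes, starting from the Borsuk-Ulam theorem, have been found since. One uses
longest alternating sequences \cite{STZ,Ali,Cho} and another uses the moment
curve \cite{Mus,FW}. Each needs an intermediate construction or lemma, as we
recall in Subsection~\ref{ss:earlier}. The proof given here takes its
combinatorial step from the first route and needs nothing else between that
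step and the Borsuk-Ulam theorem.

\section{Results}

Graphs are finite and simple. The term {\em topologically $t$-chromatic} has
the same meaning as in \cite{ST}; see Definition~\ref{def:top}. We give a new
proof of the following statement.

\begin{thm}[Zig-zag theorem \cite{ST}] \label{thm:zig}
Suppose $G$ is topologically $t$-chromatic and $c$ is a proper coloring of $G$
with values in a linearly ordered set of any size. Then there are vertices
$v_1,\dots,v_t$ with $c(v_1)<\dots<c(v_t)$ such that each of $v_1,v_3,\dots$ is
adjacent to each of $v_2,v_4,\dots$.
\end{thm}

These vertices form a multicolored
$K_{\lceil t/2\rceil,\lfloor t/2\rfloor}$. The two lower bounds of \cite{ST}
are immediate consequences. The second concerns the circular chromatic number
$\chi_c$, defined in Section~\ref{sec:circ}.

\begin{cor}[\cite{ST}] \label{cor:psi}
A topologically $t$-chromatic graph $G$ with $t\ge2$ satisfies
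$\psi(G)\ge\lceil t/2\rceil+1$.
\end{cor}

\begin{cor}[\cite{ST}] \label{cor:circ}
A topologically $t$-chromatic graph $G$ with $t$ even satisfies
$\chi_c(G)\ge t$.
\end{cor}

To apply these results to Kneser and Schrijver graphs one usually verifies the
hypothesis by a version of Gale's lemma. Our argument reaches the conclusion
for these graphs directly.

\begin{thm}[\cite{Fan82,ST}] \label{thm:schr}
The conclusion of Theorem~\ref{thm:zig} holds with $t=n-2k+2$ for every proper
coloring of $SG(n,k)$ or $KG(n,k)$.
\end{thm}

The only result we use is the Borsuk-Ulam theorem. Section~\ref{sec:further}
explains why it cannot be avoided and includes a proof of it for completeness.
We do not revisit the constructions in \cite{ST} that give upper bounds.

\section{Lower bound}

\subsection{Topological preliminaries}

We write $S^d$ for the unit sphere of $\R^{d+1}$.

\medskip\noindent
{\bf Borsuk-Ulam Theorem} (\cite{Bor}, see \cite{Mat}){\bf .}
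{\em For any $d$ continuous real functions on $S^d$ there is a point $x$ such
that each function takes the same value at $x$ and at $-x$.}
\medskip

The {\em box complex} $B_0(G)$ has two vertices, $+v$ and $-v$, for each
$v\in V(G)$. Its simplices are the sets
$\{+u:u\in U\}\cup\{-w:w\in W\}$ where every vertex of $U$ is adjacent in $G$
to every vertex of $W$. One of $U$ and $W$ may be empty. Exchanging the signs
defines an involution $\nu$ of the geometric realization $\|B_0(G)\|$.

\begin{defi} \label{def:top} {\rm (\cite{ST})}
The graph $G$ is {\em topologically $t$-chromatic} if
${\rm coind}(B_0(G))\ge t-1$, that is, if there is a continuous map
$f:S^{t-1}\to\|B_0(G)\|$ with $f(-x)=\nu(f(x))$ for all $x$.
\end{defi}

Let us write this in coordinates. Denote by $a_v(x)\ge0$ the barycentric
coordinate of $f(x)$ at $+v$. It is continuous in $x$, and the coordinate of
$f(x)$ at $-v$ is $a_v(-x)$. Put $U(x)=\{v:a_v(x)>0\}$. Since $f(x)$ lies in a
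simplex of $B_0(G)$, for every $x$ we have:
\begin{itemize}
\item[(a)] $U(x)$ and $U(-x)$ are not both empty;
\item[(b)] every vertex of $U(x)$ is adjacent to every vertex of $U(-x)$.
\end{itemize}

\subsection{Some earlier proofs} \label{ss:earlier}

This subsection is for comparison only and is not used later.

In \cite{ST} each color gives an open subset of the sphere, and Ky Fan's
theorem is applied to these sets. That theorem rests on a parity count in fine
symmetric triangulations \cite{Fan52} and a limiting argument.

Simonyi, Tardif, and Zsb\'an \cite{STZ} label each complete bipartite subgraph
by the length of its longest alternating sequence, with a sign recording the
side on which that sequence starts. They obtain a more general theorem, stated
for the cross-index. The same labeling gives Fan's results from Tucker's lemma
or the Borsuk-Ulam theorem in the work of Alishahi \cite{Ali} and Chornomaz
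\cite{Cho}. The label is discrete. To reach Theorem~\ref{thm:zig} from it, one
checks that it is order preserving, passes to a barycentric subdivision or an
order complex to get a continuous map, and identifies the target complex with
a sphere.

Musin \cite{Mus} and Frick and Wellner \cite{FW} place the labels on the moment
curve. In \cite{FW} this is also done directly on complexes such as $B_0(G)$.
The Borsuk-Ulam theorem then gives a linear dependence. One lemma converts the
dependence into a Radon partition, and a second one (Gale's evenness criterion,
or Breen's theorem) shows that Radon partitions on the moment curve alternate.

The proof below keeps one observation from \cite{STZ,Ali,Cho}: two alternating
sequences of equal length that start on opposite sides yield a longer one. The
new ingredient is the family of functions (\ref{eq:g}), which I have not found
in the literature. There is one function for each length. These functions are
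continuous as they stand, so no subdivision or target complex is needed. Only
their positivity matters, so no lemma on linear dependences is needed either.

\subsection{The Zig-zag theorem} \label{ss:proof}

\noindent{\bf Proof of Theorem~\ref{thm:zig}.}
Call a sequence of vertices $v_1,\dots,v_j$ a {\em zig-zag at $x$} if its colors
strictly increase and its terms lie alternately in $U(x)$ and $U(-x)$, starting
with $U(x)$. Define
\begin{equation} \label{eq:g}
g_j(x)=\sum_{c(v_1)<\dots<c(v_j)}
a_{v_1}(x)\,a_{v_2}(-x)\,a_{v_3}(x)\cdots a_{v_j}\big((-1)^{j-1}x\big),
\end{equation}
where the sum is over all sequences of $j$ vertices with increasing colors.
This function is continuous, and it is positive exactly when there is a zig-zag
of length $j$ at $x$. By the Borsuk-Ulam theorem some $x\in S^{t-1}$ satisfies
$$g_j(x)=g_j(-x)\qquad\hbox{for } j=1,\dots,t-1.$$

Let $j$ be the greatest length of a zig-zag at $x$ or at $-x$. By (a), $j\ge1$.
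If $j<t$, then $g_j(x)=g_j(-x)>0$, so there is a zig-zag $u_1,\dots,u_j$ at $x$
and a zig-zag $v_1,\dots,v_j$ at $-x$. By (b) the vertices $u_1$ and $v_1$ are
adjacent, so their colors differ. By symmetry we may assume $c(u_1)<c(v_1)$.
Then $u_1,v_1,\dots,v_j$ is a longer zig-zag at $x$, a contradiction. Hence
$j\ge t$, and by (b) the first $t$ terms of a longest zig-zag are as required.
\qed

\noindent{\bf Proof of Corollary~\ref{cor:psi}.}
In any proper coloring, the vertex $v_2$ given by Theorem~\ref{thm:zig} has the
$\lceil t/2\rceil$ differently colored neighbors $v_1,v_3,\dots$.
\qed

\noindent{\em Remark 1.}
The proof uses only that the $a_v$ are continuous, nonnegative, and satisfy (a)
and (b). It therefore also proves Ky Fan's theorem for open sets. Let
$A_1,\dots,A_m\subseteq S^{t-1}$ be open, with $A_i\cap-A_i=\emptyset$ and
$\bigcup_i(A_i\cup-A_i)=S^{t-1}$. Take the complete graph on $[m]$, with
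$c(i)=i$ and $a_i(x)={\rm dist}(x,S^{t-1}\setminus A_i)$. We obtain
$i_1<\dots<i_t$ and a point of
$A_{i_1}\cap(-A_{i_2})\cap\dots\cap(-1)^{t-1}A_{i_t}$.
\hfill$\Diamond$

\medskip\noindent{\em Remark 2.}
In \cite{ST}, $G$ is called {\em strongly} topologically $t$-chromatic if there
is an equivariant map $S^{t-2}\to\|B_0(G)\|$ with $\sum_v a_v(x)=1/2$ for all
$x$. This case is reduced there to Definition~\ref{def:top} using Csorba's
suspension theorem \cite{Cs}. Our proof needs no reduction. Here $g_1$ is the
constant $1/2$, so it is enough to apply the Borsuk-Ulam theorem on $S^{t-2}$
to $g_2,\dots,g_{t-1}$.
\hfill$\Diamond$

\subsection{Kneser and Schrijver graphs}

For these graphs we run the argument on the ground set and on the graph at the
same time. Using sign alternation to find stable sets is an idea from the
combinatorial proofs of Ziegler \cite{Zie} and Meunier \cite{Meu11}.

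\medskip\noindent{\bf Proof of Theorem~\ref{thm:schr}.}
As $SG(n,k)$ is a subgraph of $KG(n,k)$, it suffices to treat $SG(n,k)$. For
$x\in S^{n-1}$, $i\in[n]$, and a vertex $v$ of $SG(n,k)$, set
$$b_i(x)=\max(x_i,0),\qquad a_v(x)=\prod_{i\in v}b_i(x).$$
The weights $b_i$ satisfy (a) and (b) for the complete graph on $[n]$, in which
we give $i$ the color $i$. Let $h_j$ be the functions (\ref{eq:g}) built from
them. The weights $a_v$ satisfy (b) for $SG(n,k)$, because a set on which $x$
is positive is disjoint from a set on which $x$ is negative. Let $g_j$ be the
functions (\ref{eq:g}) built from the $a_v$ and the given coloring. The list
$$h_1,\dots,h_{2k-1},\ g_2,\dots,g_{t-1}$$
has $n-1$ members, so for some $x\in S^{n-1}$ each of them takes equal values
at $x$ and $-x$.

Apply the last paragraph of the proof of Theorem~\ref{thm:zig} to the $h_j$.
It gives indices $i_1<\dots<i_{2k}$ at which the coordinates of $x$ are nonzero
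and alternate in sign. The sets $\{i_1,i_3,\dots,i_{2k-1}\}$ and
$\{i_2,i_4,\dots,i_{2k}\}$ interlace, so both are stable. One belongs to $U(x)$
and the other to $U(-x)$. Thus (a) holds at $x$ for the weights $a_v$, and
there are zig-zags of length $1$ at both $x$ and $-x$. This is all that the
equation for $g_1$ was needed for. The same paragraph, applied now to the
$g_j$, gives a zig-zag of length $t$ in $SG(n,k)$.
\qed

\section{Circular colorings} \label{sec:circ}

For positive integers $p$ and $q$, a {\em $(p,q)$-coloring} of $G$ is a map
$c:V(G)\to[p]$ with $q\le|c(u)-c(v)|\le p-q$ on every edge $uv$. The
{\em circular chromatic number} $\chi_c(G)$ is the infimum of $p/q$ over such
colorings. The following deduction is that of \cite{ST}. For Schrijver graphs
the result was found independently by Meunier \cite{Meu05}.

\medskip\noindent{\bf Proof of Corollary~\ref{cor:circ}.}
A $(p,q)$-coloring is proper, so Theorem~\ref{thm:zig} applies to it. Since $t$
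is even, each of the pairs $v_1v_2,\dots,v_{t-1}v_t$ and $v_1v_t$ is an edge.
Therefore $(t-1)q\le c(v_t)-c(v_1)\le p-q$, which gives $p/q\ge t$.
\qed

\section{Further remarks} \label{sec:further}

\subsection{The Borsuk-Ulam theorem is necessary}

The complex $B_0(K_d)$ is the boundary of the $d$-dimensional cross-polytope.
A continuous odd map $S^d\to S^{d-1}$ would therefore make $K_d$ topologically
$(d+1)$-chromatic, and Theorem~\ref{thm:zig} would find $d+1$ distinct vertices
in $K_d$. So every proof of Theorem~\ref{thm:zig} also proves the Borsuk-Ulam
theorem, as does every proof of the weaker bound $\chi(G)\ge t$.
Subsection~\ref{ss:proof} contains all that has to be added to it.

\subsection{A proof of the Borsuk-Ulam theorem}

Any textbook proof would serve our purpose. For completeness we include a
short one, following the algebraic approach of Behrend \cite{Beh} and Knebusch
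\cite{Kne}. No novelty is claimed for it.

\medskip
\proof
Suppose the theorem fails for $F_1,\dots,F_d$, where $d\ge1$. The odd functions
$\varphi_i(x)=F_i(x)-F_i(-x)$ have no common zero. After scaling we may assume
$\max_i|\varphi_i|>2$ everywhere on $S^d$. By the Weierstrass theorem there are
$p_i\in\R[X_0,\dots,X_d]$ with $|p_i-\varphi_i|\le1$ on $S^d$. Passing to odd
parts, we may take the $p_i$ odd. Choose an odd $D$ larger than their degrees
and put
$$q_0=X_0^2+\dots+X_d^2-1,\qquad q_i=X_i^D-p_i\quad(1\le i\le d).$$
A common real zero $y$ of $q_0,\dots,q_d$ would lie on $S^d$ and satisfy
$|\varphi_i(y)|\le|y_i|^D+1\le2$ for all $i$. To get a contradiction we find
such a zero.

Order the monomials by degree and then lexicographically, with $X_0$ the
largest variable. The leading monomials of the $q_i$ are
$X_0^2,X_1^D,\dots,X_d^D$. Consider the products
$X^\alpha q^\beta=\prod_{i=0}^d X_i^{\alpha_i}q_i^{\beta_i}$ with nonnegative
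exponents, where $\alpha_0<2$ and $\alpha_1,\dots,\alpha_d<D$. Every monomial is
the leading monomial of exactly one of them, so they form a basis of the
polynomial ring. Those with $\beta\ne0$ span the ideal $I=(q_0,\dots,q_d)$.
Each product is an even or an odd polynomial. Hence the algebra $A$ of even
polynomials, taken modulo the even members of $I$, has as a basis the
$X^\alpha$ of even degree. Since $\alpha_1,\dots,\alpha_d$ then determine
$\alpha_0$, the dimension of $A$ is the odd number $D^d$.

The composition factors of $A$, as a module over itself, are residue fields of
$A$. Each is $\R$ or $\mathbb C$, and by parity one of them is $\R$. So there is
an $\R$-algebra homomorphism $\theta$ from the even polynomials to $\R$ that
vanishes on the even members of $I$. From $\theta(q_0)=0$ we get an index $j$
with $\theta(X_j^2)>0$. Set $y_i=\theta(X_iX_j)/\sqrt{\theta(X_j^2)}$. Then
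$y_iy_l=\theta(X_iX_l)$ for all $i$ and $l$, so $\theta(p)=p(y)$ for every even
polynomial $p$. Applying this to $q_0$ and to $X_jq_1,\dots,X_jq_d$, and using
$y_j\ne0$, we see that $y$ is a common zero of $q_0,\dots,q_d$.
\qed

\end{document}
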